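# A lower bound for essential dimension after a field extension of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Karpenko–Merkurjev lower bound for essential dimension to the case where an auxiliary extension of degree divisible by $p$ is allowed. For a cyclic $p$-group over a field containing the $p$-th roots of unity, this gives the exact value in every degree.

---

Let $k$ be a field and $G$ a smooth affine $k$-group. The essential dimension $\operatorname{ed}(\sigma)$ of a $G$-torsor $\sigma$ over a field $F\supset k$ is the least transcendence degree over $k$ of a subfield of $F$ to which $\sigma$ descends. Let $\tau$ be a generic $G$-torsor, with base field $K$. For $G$ finite, one may take the extension $k(V)/k(V)^G$, where $V$ is a faithful representation. For $d\ge1$, put
$$\operatorname{ed}^{[d]}_k(G)=\min\{\operatorname{ed}(\tau_{K'}) : [K':K]\le d\}.$$
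For $d=1$ this is the essential dimension $\operatorname{ed}_k(G)$. For general $d$ it has been studied by Farb and Wolfson [FW25] and by Shukla [Sh26].

Suppose that $G$ is a finite $p$-group and that $k$ contains a primitive $p$-th root of unity. Karpenko and Merkurjev [KM08] computed $\operatorname{ed}(\tau)$ and showed that no extension of degree prime to $p$ lowers it. Passing to the fixed field of a subgroup $H$ lowers it to $\operatorname{ed}_k(H)$. Shukla ([Sh26], §10) asks whether these fixed fields are optimal, that is, whether
$$\operatorname{ed}^{[d]}_k(G)=\min\{\operatorname{ed}_k(H) : [G:H]\le d\}. \tag{$*$}$$
The first case left open there is $\mathbb Z/p^n$ with $n\ge3$, and its smallest instance is $\mathbb Z/8$ over $\mathbb Q$ with $d=2$. We compute the left-hand side for all cyclic $p$-groups and all $d$. We also show that $(*)$ fails for general $p$-groups, even over $\mathbb C$.

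The main result applies to any $G$. Let $p\ne\operatorname{char}k$ be a prime and $C\simeq\mu_p^s$, $s\ge1$, a central subgroup of $G$. For a character $\chi$ of $C$, let $n(\chi)$ be the greatest common divisor of the dimensions of the $k$-representations of $G$ on which $C$ acts by $\chi$. It is a power of $p$. Choose a basis $\chi_1,\dots,\chi_s$ of the character group $C^*$ for which $\sum n(\chi_i)$ is minimal. Put $n_i=n(\chi_i)$ and $p^h=\max n_i$.

**Theorem.** *Let $K'/K$ be a finite extension whose degree is not divisible by $p^{j+1}$. Then*
$$\operatorname{ed}(\tau_{K'})\ \ge\ \sum_{i=1}^s\Big\lceil \frac{n_i}{p^j}\Big\rceil-\max(0,j-h)-\dim G .$$

**Corollary.** *Suppose that $k$ contains a primitive $p$-th root of unity. If $p^j\le d<p^{j+1}$ and $j<n$, then*
$$\operatorname{ed}^{[d]}_k(\mathbb Z/p^n)=\Big\lceil \frac{[k(\mu_{p^n}):k]}{p^j}\Big\rceil .$$
*For $d\ge p^n$ the value is $0$. In particular, $\operatorname{ed}^{[2]}_{\mathbb Q}(\mathbb Z/8)=2$.*

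In §1 we recall how a central extension gives a product of Severi–Brauer varieties. In §2 we prove two lemmas. The first, an incompressibility statement for correspondences of arbitrary degree, is the main new point. The theorem is proved in §3. In §4 we give cases of equality, among them the corollary, then counterexamples to $(*)$ and an application to spinor groups. In §5 we compare with earlier work and say what is not determined here.

## §1. Central extensions and Severi–Brauer varieties

We begin with some reminders. A generic $G$-torsor is the generic fibre of a $G$-torsor $U\to B$, where $U$ is a dense invariant open subset of a representation of $G$. Every $G$-torsor over an infinite field $F\supset k$ is the fibre of $U\to B$ at some $F$-point. This point may be chosen in any given dense open subset of $B$ ([Se03], §5).

Put $Q=G/C$. A $Q$-torsor $T$ over a field $E\supset k$ has a coboundary in $H^2(E,C)$, and hence defines a homomorphism $\beta_T:C^*\to\operatorname{Br}(E)$.

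The following two statements are due to Karpenko and Merkurjev.

**Proposition 1.** *(i) There are a field $E\supset k$ and a $Q$-torsor $T$ over $E$ such that $\beta_T(\chi)$ has index $n(\chi)$ for every $\chi\in C^*$.*

*(ii) Let $E$ be a field and $D\subset\operatorname{Br}(E)$ a finite subgroup killed by $p$. Choose a basis of $D$ for which the sum of the indices is minimal. Let $X$ be the product of the Severi–Brauer varieties of the corresponding division algebras. If $E_2/E(X)$ is a finite extension of degree prime to $p$, then every $E$-morphism $\operatorname{Spec}E_2\to X$ is dominant.*

*References.* For (i), see [KM08], Theorem 4.4 and Remark 4.5. Statement (ii) says that the canonical $p$-dimension of $X$ equals $\dim X$, which is [KM08], Theorem 2.1. ∎

Until the end of §3, we fix $E$ and $T$ as in (i). Let $A_i$ be the division algebra of class $\beta_T(\chi_i)$. Its degree is $n_i$. Put
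$$X=\prod_{i=1}^s \operatorname{SB}(A_i),\qquad \dim X=\sum_{i=1}^s(n_i-1).$$

Statement (ii) applies to this variety. Indeed, the kernel of $\beta_T$ consists of the $\chi$ with $n(\chi)=1$. The $\chi_i$ with $n_i=1$ span this kernel: otherwise we could exchange some $\chi_i$ with $n_i>1$ for an element of the kernel, and lower $\sum n_i$. The remaining $\chi_i$ therefore map to a basis of $D=\beta_T(C^*)$. That basis is minimal, because any basis of $D$ can be lifted and completed to a basis of $C^*$ by elements of the kernel.

Let $F\supset E$ be a field. A *lifting* of $T$ over $F$ is a pair $(P,\iota)$, where $P$ is a $G$-torsor over $F$ and $\iota:P/C\to T_F$ is an isomorphism of $Q$-torsors. The liftings form a gerbe banded by $C$, whose class is the coboundary of $T$. Identify $C$ with $\mu_p^s$ by means of the $\chi_i$. We shall use two standard consequences.

(a) A lifting over $F$ exists if and only if $F$ splits all the $A_i$, that is, if and only if $X(F)\ne\emptyset$.

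(b) In that case the group $H^1(F,C)=(F^\times/F^{\times p})^s$ acts simply transitively on the isomorphism classes of liftings over $F$. The action is compatible with extension of $F$.

The next two lemmas adapt familiar arguments. The second is the fibre dimension argument of Brosnan, Reichstein and Vistoli [BRV11].

**Lemma 2.** *Let $K'/K$ be a finite extension of degree not divisible by $p^{j+1}$. Let $\sigma$ be a $G$-torsor over an infinite field $F\supset k$. Then there is a finite extension $F'/F$, of degree not divisible by $p^{j+1}$, such that $\operatorname{ed}(\sigma_{F'})\le\operatorname{ed}(\tau_{K'})$.*

*Proof.* The torsor $\tau_{K'}$ descends to a finitely generated subfield $k(Y)\subset K'$, where $Y$ is an integral $k$-variety of dimension $\operatorname{ed}(\tau_{K'})$. After shrinking $Y$ and $B$, we obtain:

- a finite locally free morphism $B'\to B$ with generic fibre $\operatorname{Spec}K'$;
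- a morphism $B'\to Y$;
- a $G$-torsor over $Y$ whose pullback to $B'$ is $U\times_BB'$.

Choose $b\in B(F)$ with fibre $\sigma$. The $F$-scheme $B'_b$ has degree $[K':K]$, so one of its residue fields $F'$ has degree not divisible by $p^{j+1}$. The torsor $\sigma_{F'}$ descends to the residue field of a point of $Y$. ∎

**Lemma 3.** *A lifting $(P,\iota)$ of $T$ over a field $F\supset E$ descends to a subfield $F_0\supset E$ with*
$$\operatorname{trdeg}_EF_0\le\operatorname{ed}(P)+\dim G.$$

*Proof.* Descend $P$ to a subfield of transcendence degree $\operatorname{ed}(P)$ over $k$. Let $F_1$ be the compositum of this subfield with $E$, and $P_1$ the resulting torsor over $F_1$. Then $\iota$ is an $F$-point of the $F_1$-scheme $\operatorname{Isom}_Q(P_1/C,T_{F_1})$, which has dimension $\dim G$. Take for $F_0$ the residue field at the image of that point. ∎

## §2. Two lemmas on fields of definition after a finite extension

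Proposition 1 (ii) says nothing about a point of $X$ over an extension of $E(X)$ of degree divisible by $p$. We reduce to it by replacing such a point with the set of its conjugates. The field of definition of that set need not split the $A_i$, but their indices over it are small.

**Lemma 4.** *Let $M/E(X)$ be a finite extension, and let $p^b$ be the largest power of $p$ dividing its degree. Let $M_0\subset M$ be a subfield containing $E$ such that $X(M_0)\ne\emptyset$. Then*
$$\operatorname{trdeg}_EM_0\ \ge\ \sum_{i=1}^s\Big(\Big\lceil\frac{n_i}{p^b}\Big\rceil-1\Big).$$

*Proof.* Let $Z\subset X$ be the reduced closure of the image of an $M_0$-point. Then $\dim Z\le\operatorname{trdeg}_EM_0$ and $Z(M)\neq\emptyset$. It suffices to bound $\dim Z$.

Let $\Omega$ be a $p$-special closure of $E(X)$ ([EKM08], Proposition 101.16). The finite subextensions of $\Omega/E(X)$ have degree prime to $p$, and every finite extension of $\Omega$ has degree a power of $p$. The dimension of the $\Omega$-algebra $M\otimes_{E(X)}\Omega$ is not divisible by $p^{b+1}$, so one of its residue fields has degree at most $p^b$. Thus $Z_\Omega$ has a closed point whose degree $r$ is a power of $p$ with $r\le p^b$. This point is separable, since $p\ne\operatorname{char}k$.

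Descending to a finite subextension, we find an extension $E_2/E(X)$ of degree prime to $p$ and a closed subscheme of $Z_{E_2}$ which is finite étale of degree $r$ over $E_2$.

Consider the open subscheme of $\operatorname{Hilb}^r(Z)$ which parametrizes étale subschemes. Its geometric points are unordered sets of $r$ distinct geometric points of $Z$, so its dimension is at most $r\dim Z$. Our subscheme defines an $E_2$-point of it. Let $W\subset E_2$ be the residue field at the image of this point. Then
$$\operatorname{trdeg}_EW\le r\dim Z,$$
and $X_W$ contains a finite étale subscheme of degree $r$.

The residue fields of this subscheme split every $A_i$, and their degrees over $W$ add up to $r$. The index of $A_i\otimes_EW$ therefore divides $r$. So the division algebra $D_i$ equivalent to $A_i\otimes_EW$ has degree at most $\min(n_i,r)$.

The field $E_2$ contains $E(X)$, so it splits the $D_i$. Hence the $W$-variety $\prod\operatorname{SB}(D_i)$ has an $E_2$-point. Let $W'\subset E_2$ be the residue field at its image. Then $W'$ splits the $A_i$, and
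$$\operatorname{trdeg}_EW'\le r\dim Z+\sum_i\big(\min(n_i,r)-1\big).$$
Choose a point of $X(W')$. By Proposition 1 (ii), the composite $\operatorname{Spec}E_2\to\operatorname{Spec}W'\to X$ is dominant. Thus $\operatorname{trdeg}_EW'\ge\sum(n_i-1)$.

Since $r$ and the $n_i$ are powers of $p$, these two inequalities give
$$\dim Z\ \ge\ \sum_i\frac{n_i-\min(n_i,r)}{r}=\sum_i\Big(\Big\lceil\frac{n_i}{r}\Big\rceil-1\Big).$$
The lemma follows because $r\le p^b$. ∎

For an integer $j\ge0$, put
$$\varphi(j)=\sum_{i=1}^s\Big\lceil\frac{n_i}{p^j}\Big\rceil-\max(0,j-h).$$
We have
$$\varphi(j+1)\le\varphi(j)-1. \tag{1}$$
For $j<h$ this holds because the largest term of the sum decreases. For $j\ge h$ the sum equals $s$, and the term subtracted increases by $1$.

By (a), there is a lifting $\xi_0$ of $T$ over $E(X)$. Put
$$F=E(X)((t_1))\cdots((t_s)).$$
Let $\xi=(t_1,\dots,t_s)\cdot\xi_0$ be the lifting over $F$ obtained from $\xi_0$ by the action in (b).

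**Lemma 5.** *Let $F'/F$ be a finite extension of degree not divisible by $p^{j+1}$. If $\xi_{F'}$ descends to a subfield $F_0\subset F'$ containing $E$, then $\operatorname{trdeg}_EF_0\ge\varphi(j)$.*

*Proof.* Let $v$ be the rank $s$ valuation of $F$ which is trivial on $E(X)$ and has residue field $E(X)$. Its value group $\Gamma$ is free with basis $v(t_1),\dots,v(t_s)$. Extend $v$ to an algebraic closure of $F'$. Let $\Gamma'$ and $M$ be the value group and residue field of $F'$, and let $\Gamma_0$ and $M_0$ be those of $F_0$.

The degree formula for complete discretely valued fields, applied $s$ times, gives
$$[F':F]=[\Gamma':\Gamma]\,[M:E(X)].$$
Let $p^a$ and $p^b$ be the largest powers of $p$ dividing the two factors. Then $a+b\le j$. We bound the rank of $\Gamma_0$ in terms of $a$, and the transcendence degree of $M_0$ in terms of $b$.

*The value group.* Let $E_s$ be the separable closure of $E$. The valuation is trivial on $E$, so each element of $E_s$ is a root of a monic polynomial with integral coefficients and separable reduction. The extensions $F'E_s/F'$ and $F_0E_s/F_0$ are therefore unramified. In particular, $F'E_s$ and $F_0E_s$ have value groups $\Gamma'$ and $\Gamma_0$.

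Let $\eta$ be a lifting over $F_0$ with $\eta_{F'}\simeq\xi_{F'}$, and let $\xi_*$ be a lifting over $E_s$. By (b), we can write
$$\eta\simeq(u_1,\dots,u_s)\cdot\xi_*\ \text{ over }F_0E_s,\qquad \xi_0\simeq(w_1,\dots,w_s)\cdot\xi_*\ \text{ over }E(X)E_s.$$
Again by (b), each $t_iw_i/u_i$ is a $p$-th power in $F'E_s$. Now $v(w_i)=0$, since $w_i$ is algebraic over $E(X)$. Hence
$$\Gamma\subset\Gamma_0+p\Gamma'.$$
The group $\Gamma'$ is free of rank $s$, and $\Gamma'/(\Gamma+p\Gamma')$ has order at most $p^a$. So the image of $\Gamma_0$ in $\Gamma'/p\Gamma'$ has dimension at least $s-a$. As $\Gamma_0$ is free, we get
$$\operatorname{rank}\Gamma_0\ge s-a.$$

*The residue field.* By (a), $X(F_0)\ne\emptyset$. Since $X$ is proper over $E$, it follows that $X(M_0)\ne\emptyset$. Lemma 4 gives
$$\operatorname{trdeg}_EM_0\ge\sum_i\Big\lceil\frac{n_i}{p^b}\Big\rceil-s\ \ge\ \varphi(b)-s.$$

Abhyankar's inequality and (1) now yield
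$$\operatorname{trdeg}_EF_0\ge\operatorname{rank}\Gamma_0+\operatorname{trdeg}_EM_0\ge\varphi(b)-a\ge\varphi(a+b)\ge\varphi(j).\qquad ∎$$

## §3. Proof of the theorem

Let $K'/K$ be a finite extension of degree not divisible by $p^{j+1}$. Let $F$ and $\xi$ be as in §2, and let $P$ be the $G$-torsor underlying $\xi$.

The field $F$ is infinite. By Lemma 2, there is a finite extension $F'/F$, of degree not divisible by $p^{j+1}$, such that
$$\operatorname{ed}(P_{F'})\le\operatorname{ed}(\tau_{K'}).$$
By Lemma 3, the lifting $\xi_{F'}$ descends to a subfield $F_0\supset E$ with
$$\operatorname{trdeg}_EF_0\le\operatorname{ed}(P_{F'})+\dim G.$$
By Lemma 5, the left-hand side is at least $\varphi(j)$. Thus $\operatorname{ed}(\tau_{K'})\ge\varphi(j)-\dim G$. ∎

*Remark.* Only the power of $p$ dividing $[K':K]$ enters the bound. In particular, $\operatorname{ed}^{[d]}_k(G)\ge\varphi(j)-\dim G$ whenever $d<p^{j+1}$.

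## §4. Cases of equality and comparison with fixed fields

In Propositions 6 and 7, the field $k$ contains a primitive $p$-th root of unity. We write $k_m=k(\mu_{p^m})$.

**Proposition 6.** *Let $G=\prod_{i=1}^s\mathbb Z/p^{m_i}$, with all $m_i\ge1$, and put $N_i=[k_{m_i}:k]$. If $p^j\le d<p^{j+1}$ and $p^j\le\max N_i$, then*
$$\operatorname{ed}^{[d]}_k(G)=\sum_{i=1}^s\Big\lceil\frac{N_i}{p^j}\Big\rceil .$$

*Proof.* The fields $k=k_1\subset k_2\subset\cdots$ form a chain in which each step has degree $1$ or $p$.

Take $C=G[p]$. An irreducible $k$-representation of $G$ corresponds to a Galois orbit of characters. If these have order $p^m$, the representation has dimension $[k_m:k]$. It follows that a nontrivial $\chi\in C^*$ with coordinates $(c_1,\dots,c_s)$ satisfies
$$n(\chi)=\max\{N_i:c_i\ne0\}.$$
Any basis of $C^*$ can be ordered so that its $i$-th element has nonzero $i$-th coordinate. The standard basis is therefore minimal, and $n_i=N_i$. The theorem gives the lower bound.

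For the upper bound, choose $m$ with $[k_m:k]=p^j$ and put $K'=Kk_m$. Over $k_m$, the group $G$ has a faithful representation of dimension
$$\sum_i[k_{m_i}k_m:k_m]=\sum_i\lceil N_i/p^j\rceil .$$
This number bounds $\operatorname{ed}(\tau_{K'})$, since $k_m/k$ is algebraic. ∎

*Proof of the corollary.* Let $G=\mathbb Z/p^n$ and $N=[k_n:k]$. For $d\ge p^n$, take $K'=k(V)$, which splits $\tau$. For $p^j\le N$, apply Proposition 6.

There remains the case $N<p^j\le d<p^n$. Proposition 6 gives $\operatorname{ed}^{[d]}_k(G)\le\operatorname{ed}^{[N]}_k(G)=1$. Suppose that $\operatorname{ed}(\tau_{K'})=0$. Then $\tau$ splits over $K'\bar k$. But over $K\bar k$, the torsor $\tau$ is the field extension $\bar k(V)/\bar k(V)^G$, of degree $p^n$. Hence $[K':K]\ge p^n>d$. So the value is $1$. ∎

Suppose that $p$ is odd, or that $\sqrt{-1}\in k$, or that $k=\mathbb Q$. Then
$$\operatorname{ed}_k(\mathbb Z/p^{n-j})=[k_{n-j}:k]=\big\lceil[k_n:k]/p^j\big\rceil\qquad(j<n).$$
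In these cases the corollary shows that $(*)$ holds for all cyclic $p$-groups and all $d$.

For non-cyclic abelian groups, $(*)$ can fail by an arbitrarily large amount. Proposition 6 gives $\operatorname{ed}^{[2]}_{\mathbb Q}((\mathbb Z/4)^s)=s$. A subgroup of index $2$ is isomorphic to $(\mathbb Z/4)^{s-1}\times\mathbb Z/2$, and has essential dimension $2s-1$.

That example uses an extension of the constant field. The next one is valid over $\mathbb C$.

**Proposition 7.** *Let $p$ be odd and $G=(\mathbb Z/p)\wr(\mathbb Z/p)$. Then $\operatorname{ed}^{[p]}_k(G)=p-1$, while every subgroup of index at most $p$ has essential dimension $p$.*

*Proof.* Let $G$ act on $V=\mathbb A^p$ through the diagonal subgroup $\Delta=\mu_p^p$ and the cyclic permutations of the coordinates. Every subgroup of $G$ has essential dimension at most $p$.

By [KM08], Theorem 4.1, the essential dimension of a $p$-group over $k$ is the least dimension of a faithful representation. This is at least $p$ for $\Delta$ and for every non-abelian subgroup. There is no abelian subgroup $H\ne\Delta$ of index $p$: the group $H\cap\Delta$ would be central of order $p^{p-1}$, whereas the centre of $G$ has order $p$. This proves the second assertion.

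Let $Y\subset V$ be the hypersurface
$$x_1^p+\dots+x_p^p=0.$$
It is $G$-invariant and geometrically integral, and it spans $V$. Thus $G$ acts faithfully on $Y$, and freely on a dense invariant affine open subset $Y^\circ$.

By Hilbert's Theorem 90, the twist ${}^\tau Y$ is a hypersurface of degree $p$ in an affine space over the infinite field $K$. Its intersection with a general line gives a point of ${}^\tau Y^\circ$ over an extension $K'/K$ of degree at most $p$. Such a point is an equivariant morphism $\tau_{K'}\to Y^\circ$. So $\tau_{K'}$ is a fibre of $Y^\circ\to Y^\circ/G$, and $\operatorname{ed}(\tau_{K'})\le p-1$.

Conversely, let $[K':K]\le p$, and let $K''$ be a compositum of $K'$ and $k(V)^\Delta$. Over $K''$, the torsor $\tau$ is induced from the generic $\Delta$-torsor $\delta$. Induction does not change essential dimension, since the reductions of a $G$-torsor to $\Delta$ are the points of a finite scheme. The theorem, applied to $\Delta$ with $C=\Delta$ and $j=1$, gives
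$$\operatorname{ed}(\tau_{K'})\ge\operatorname{ed}(\tau_{K''})=\operatorname{ed}(\delta_{K''})\ge p-1.\qquad ∎$$

For spinor groups, the theorem determines the exponential term exactly.

**Proposition 8.** *Let $k$ have characteristic zero, and let $\operatorname{Spin}_{2l+1}$ be the split spinor group. Suppose that $2^j\le d<2^{j+1}$ and that $m=l-j$ is at least $7$. Then*
$$2^{m}-l(2l+1)\ \le\ \operatorname{ed}^{[d]}_k(\operatorname{Spin}_{2l+1})\ \le\ 2^{m}-m(2m+1).$$

*Proof.* Take for $C$ the centre. The group contains, over $\bar k$, an extraspecial subgroup of order $2^{2l+1}$ with centre $C$. A representation on which $C$ acts by its nontrivial character therefore has dimension divisible by $2^l$. The spin representation has dimension $2^l$. Thus $n_1=2^l$, and the theorem gives the lower bound.

By [BRV10], Theorem 3.3, we have $\operatorname{ed}_k(\operatorname{Spin}_{2m+1})=2^m-m(2m+1)$ for $m\ge7$. This gives the upper bound for $j=0$.

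Let $j\ge1$. After at most $j$ quadratic extensions, the quadratic form $q$ attached to $\tau$ is the sum of $j$ hyperbolic planes and a form $q_0$ of dimension $2m+1$. The discriminant and Clifford invariant of $q_0$ are those of the split form, so $q_0$ comes from a $\operatorname{Spin}_{2m+1}$-torsor. Since $q$ is now isotropic, its spinor norm is surjective, and $q$ comes from only one $\operatorname{Spin}_{2l+1}$-torsor. Hence $\tau$ becomes induced from $\operatorname{Spin}_{2m+1}$, which gives the upper bound. ∎

## §5. Essential dimension and auxiliary extensions

Essential dimension was introduced for finite groups by Buhler and Reichstein [BR97]. Florence [Fl08] computed it for cyclic $p$-groups, using the incompressibility of Severi–Brauer varieties. Karpenko and Merkurjev [KM08] then treated all $p$-groups. The case $j=0$ of our theorem is their bound, combined with the fibre dimension argument of [BRV11]. The use of the gerbe of liftings comes from [BRV11] and [KM08], and Lemma 5 extends their computation of its essential dimension.

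For $d>1$, Farb and Wolfson [FW25] studied when a generic equation can be reduced to one parameter. The cases of $(*)$ recorded as known in [Sh26], §10, are:

- $d<p$ and $d\ge|G|$;
- abelian groups of exponent $p^a$, when $\mu_{p^a}\subset k$;
- $\mathbb Z/p^2$, including $\mathbb Z/4$ over $\mathbb Q$.

That paper points out that further cyclic cases need an incompressibility statement for correspondences of degree $p^j$. Lemma 4 is such a statement.

For spinor groups, two extreme cases were known. The case $d=1$ is treated in [BRV10]. Totaro [To05] computed the greatest common divisor of the degrees of the extensions which split the generic torsor. Proposition 8 concerns the degrees in between.

We do not determine $\operatorname{ed}^{[d]}_k(G)$ for every $p$-group. For non-cyclic abelian groups, Proposition 6 stops at the degree of the cyclotomic field which splits $G$. For non-abelian groups the theorem need not be sharp: applied directly to the group of Proposition 7 with $j=1$, it gives $1$ in place of $p-1$. That proposition also shows that a general formula must allow for auxiliary extensions other than fixed fields and extensions of the constants.
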